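\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Matchings and ranks in graphical matrix spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bipartite graph $G$, let $\cS_G$ be the space of matrices supported on the edges of $G$. Li, Qiao, Wigderson, Wigderson and Zhang (2022) proved that, over every field, the largest dimension of a subspace of $\cS_G$ whose matrices have rank at most $r$ is the largest number of edges in a subgraph of $G$ with matching number at most $r$. This contains the dimension bounds of Dieudonn\'e (\emph{Arch.\ Math.}, 1948), Flanders (\emph{J.\ London Math.\ Soc.}, 1962) and Meshulam (\emph{Quart.\ J.\ Math.}, 1985).

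We give a short proof that uses only the rank--nullity theorem and the linearity of a determinant in one row or column. The same argument yields the extensions to generalized ranks and to alternating matrices found by Guterman, Meshulam and Spiridonov.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Fix a field $\F$, and write $\M(m\times n,\F)$ for the space of $m\times n$ matrices over it. How large can a subspace of $\M(m\times n,\F)$ be if all its matrices have rank at most $r$? For $r\le m\le n$, the maximum dimension is $rn$. Dieudonn\'e \cite{Die48} treated singular square matrices, Flanders \cite{Fla62} treated every $r$ over large enough fields, and Meshulam \cite{Mes85} removed the condition on the field.

Li, Qiao, Wigderson, Wigderson and Zhang \cite{LQWWZ22} asked the same question for matrices that must vanish at prescribed positions. The permitted positions are recorded by a graph.

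\begin{definition}[Graphical matrix spaces]
Let $G$ be a bipartite graph with parts $[m]$ and $[n]$ and edge set $E\subseteq[m]\times[n]$. Its \emph{graphical matrix space} $\cS_G$ consists of all $A\in\M(m\times n,\F)$ with $A(i,j)=0$ for every $(i,j)\notin E$.
\end{definition}

Edmonds \cite{Edm67} observed that the largest rank in $\cS_G$ is the matching number of $G$. In the language of \cite{LQWWZ22}, this is a \emph{basic correspondence}. The leading result of that paper is the \emph{inherited correspondence}: among the subspaces of $\cS_G$ of bounded rank, the maximum dimension is attained by one that comes from a subgraph. Our purpose is to simplify its proof.

\subsection{Main results}

\begin{theorem}[{\cite[Theorem 1.5]{LQWWZ22}}]\label{thm:main}
Let $\F$ be any field, $G$ a bipartite graph with parts $[m]$ and $[n]$, and $r\ge0$ an integer. Then
\[
\max\{\dim\cS : \cS\le\cS_G \text{ has rank at most } r\}
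=\max\{|E(H)| : H\subseteq G,\ \nu(H)\le r\},
\]
where $\nu$ is the matching number, and a space has rank at most $r$ if all its matrices do.
\end{theorem}

The case $m=n$, $r=n-1$, on singular spaces and perfect matchings, is \cite[Theorem 1.2]{LQWWZ22}.

The proof, in Section~\ref{sec:main}, rests on one operation. Let $\pi$ be the map that erases a given row or column, and replace $\cS$ by
\begin{equation}\label{eq:split}
\pi(\cS)\oplus(\cS\cap\ker\pi).
\end{equation}
We call this \emph{splitting} $\cS$ along that row or column. It preserves the dimension and the rank bound, and a space that no splitting changes is graphical.

The argument also proves the two extensions of Theorem~\ref{thm:main} in \cite{GMS22}. These are stated and derived in Section~\ref{sec:ext}.

\subsection{Perspective: shifting and degeneration}

Splitting is modelled on two familiar ideas. The first is down-shifting in extremal set theory, as used by Alon \cite{Alo83} and Frankl \cite{Fra83}: one simplifies a family coordinate by coordinate, keeping its size and its defining constraint.

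The second is degeneration under a group action, which Draisma, Kraft and Kuttler \cite{DKK06} applied to nilpotent subspaces. Over $\mathbb{C}$, multiply one row of every matrix in $\cS$ by $t$. The resulting space tends to \eqref{eq:split} as $t\to0$, and the rank bound survives by continuity, as it does when $t\to\infty$.

Over small fields the two limits behave differently. The space $\{\operatorname{diag}(x,y,x+y)\}$ has rank at most $2$ over $\F_2$. For the first row, the analogue of the limit $t\to\infty$ is $\{\operatorname{diag}(x,y,y)\}$, which contains the identity. What makes our proof work is that the other limit, \eqref{eq:split}, is safe over every field.

\subsection{Some known proofs}

We know of two earlier proofs of Theorem~\ref{thm:main}. Both order the positions lexicographically and form the graph of leading positions of an echelon basis. The work lies in turning a matching of that graph into a matrix of large rank in the space.
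\begin{itemize}
\item In \cite{LQWWZ22}, this is done by quoting K\H{o}nig's theorem and \cite[Theorem 1]{Mes85}. The latter builds a suitable linear combination by induction.
\item Guterman, Meshulam and Spiridonov \cite{GMS22} expand a minor of a generic linear combination, compute one of its coefficients, and apply the Combinatorial Nullstellensatz \cite{Alo99}. Their alternating version uses a similar computation with Pfaffians \cite{Mes17}.
\end{itemize}
The proof below needs no ordering, no basis and no coefficient computation. It never has to construct a linear combination of large rank, and its only calculation involves two matrices that differ in a single row or column.

For the complete bipartite graph there are further proofs. Wigderson \cite{Wig26} uses a duality argument over finite fields, followed by a model-theoretic transfer to all fields. De Seguins Pazzis \cite{dSP15} uses an induction on $m$, $n$ and $r$ that is valid over division rings. His work is the closest to ours in its ingredients. It counts dimensions by deleting a column, and its ``extraction lemma'', which compares two matrices differing in one entry, is a relative of Lemma~\ref{lem:line}. We have not found in the literature the observation that \eqref{eq:split} preserves a rank bound over all fields, or the resulting proof.

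\subsection{Discussion and open problems}

There are two other inherited correspondences in \cite{LQWWZ22}, both for directed graphs. Splitting does not apply to them directly. For instance, erasing a row can destroy nilpotency. Appendix~\ref{app} gives brief proofs of both by other means, and is independent of the rest of the paper. It would be interesting to find an operation like \eqref{eq:split} that does not increase the number of non-zero eigenvalues. This might settle the conjecture of \cite{LQWWZ22} on spaces with few non-zero eigenvalues, which we do not address.

\section{Preliminaries}

\head{Graphs.} We write $[n]=\{1,\dots,n\}$. Subgraphs keep all the vertices. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(G)$ is the largest size of a matching in $G$.

\head{Matrices.} The matrix $\E_{i,j}$ has a $1$ at position $(i,j)$ and zeros elsewhere. These matrices, for $(i,j)\in E(G)$, form a basis of $\cS_G$, so $\dim\cS_G=|E(G)|$. A matrix has rank at most $r$ exactly when all its minors of order $r+1$ vanish.

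\head{Lines.} A \emph{line} is a row or a column. For a line $\ell$, let $\pi_\ell$ be the linear map that sets the entries on $\ell$ to zero and keeps the others. These maps commute with one another, and each sends $\cS_G$ into itself. A subspace $\cS$ is \emph{$\ell$-closed} if $\pi_\ell(\cS)\le\cS$.

\section{Bipartite graphs and spaces of bounded rank}\label{sec:main}

\subsection{The basic correspondence}

\begin{proposition}[\cite{Edm67}]\label{prop:basic}
The space $\cS_H$ has rank at most $r$ if and only if $\nu(H)\le r$.
\end{proposition}
\begin{proof}
If a matrix in $\cS_H$ has a non-zero minor of order $r+1$, then a non-zero term of that minor is a matching of size $r+1$ in $H$. Conversely, the sum of the $\E_{i,j}$ over such a matching has rank $r+1$.
\end{proof}

\subsection{The inherited correspondence}

\begin{lemma}\label{lem:line}
Let $B$ vanish outside a line $\ell$. If $A$ and $A+B$ have rank at most $r$, then so does $\pi_\ell(A)+B$.
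\end{lemma}
\begin{proof}
The three matrices agree outside $\ell$, and on $\ell$ the third is the second minus the first. Let $\mu$ be a minor of order $r+1$. If $\mu$ avoids $\ell$, then $\mu(\pi_\ell(A)+B)=\mu(A)=0$. Otherwise $\mu$ is linear in that line, so $\mu(\pi_\ell(A)+B)=\mu(A+B)-\mu(A)=0$.
\end{proof}

\head{Theorem~\ref{thm:main}, restated.} \emph{The largest dimension of a subspace of $\cS_G$ of rank at most $r$ equals the largest number of edges in a subgraph $H\subseteq G$ with $\nu(H)\le r$.}

\begin{proof}
By Proposition~\ref{prop:basic}, it suffices to show that the largest dimension is attained by a space of the form $\cS_H$ with $H\subseteq G$. Among the subspaces of $\cS_G$ of rank at most $r$ and of largest dimension, choose $\cS$ to be $\ell$-closed for as many lines $\ell$ as possible. Take any line $\ell$, and put
\[
\cS'=\pi_\ell(\cS)+(\cS\cap\ker\pi_\ell)\ \le\ \cS_G .
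\]
\begin{enumerate}
\item The sum is direct, since the first summand vanishes on $\ell$ and the second vanishes outside $\ell$. So $\dim\cS'=\dim\cS$ by the rank--nullity theorem.
\item Each element of $\cS'$ is $\pi_\ell(A)+B$ with $A,B\in\cS$ and $B$ vanishing outside $\ell$. As $A+B\in\cS$, Lemma~\ref{lem:line} shows that $\cS'$ has rank at most $r$.
\item The space $\cS'$ is $\ell$-closed, since $\pi_\ell(\cS')=\pi_\ell(\cS)\le\cS'$. If $\cS$ is $k$-closed for a line $k$, then so are both summands of $\cS'$, because $\pi_k$ commutes with $\pi_\ell$. Hence so is $\cS'$.
\end{enumerate}
By the choice of $\cS$, it must already be $\ell$-closed. This holds for every line $\ell$.

Now take $A\in\cS$, and erase every row except the $i$th and every column except the $j$th. This shows that $A(i,j)\E_{i,j}\in\cS$. Therefore $\cS=\cS_H$, where the edges of $H\subseteq G$ are the positions at which some matrix of $\cS$ is non-zero.
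\end{proof}

\begin{remark}
Let $r\le m\le n$. Grouping the edges $(i,j)$ of $K_{m,n}$ by the value of $j-i$ modulo $n$ partitions them into $n$ matchings. So a subgraph $H$ with $\nu(H)\le r$ has at most $rn$ edges, and Theorem~\ref{thm:main} gives the Dieudonn\'e--Flanders--Meshulam bound $\dim\cS\le rn$.
\end{remark}

\section{Generalized ranks and alternating matrices}\label{sec:ext}

Both theorems of this section are due to Guterman, Meshulam and Spiridonov \cite{GMS22}.

\subsection{Generalized ranks}

For every $k$ and every permutation $\sigma$ of $[k]$, fix a non-zero scalar $\omega(\sigma)$. An \emph{$\omega$-minor of order $k$} of a matrix is the quantity $\sum_\sigma\omega(\sigma)\prod_{i=1}^k C(i,\sigma(i))$, where $C$ is a $k\times k$ submatrix. A matrix has \emph{$\omega$-rank at most $r$} if all its $\omega$-minors of order greater than $r$ vanish. The choice $\omega=1$ gives the permanental rank.

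\begin{theorem}
Theorem~\ref{thm:main} holds with $\omega$-rank in place of rank.
\end{theorem}
\begin{proof}
An $\omega$-minor is a sum over matchings with non-zero coefficients, and it is linear in each line that it meets. So the proofs of Proposition~\ref{prop:basic} and Lemma~\ref{lem:line} apply to the $\omega$-minors of order greater than $r$. The proof of Theorem~\ref{thm:main} uses nothing else about rank.
\end{proof}

\subsection{Alternating matrices}

For a simple graph $G$ on $[n]$, let $\cA_G$ be the span of the matrices $\E_{i,j}-\E_{j,i}$ with $\{i,j\}\in E(G)$. We use the standard fact that an alternating matrix has rank at most $2r$ exactly when the Pfaffians of all its principal submatrices of order $2r+2$ vanish.

\begin{theorem}
The largest dimension of a subspace of $\cA_G$ of rank at most $2r$ equals the largest number of edges in a subgraph $H\subseteq G$ with $\nu(H)\le r$.
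\end{theorem}
\begin{proof}
The Pfaffian indexed by $I\subseteq[n]$ is a signed sum over the perfect matchings of $I$. As in Proposition~\ref{prop:basic}, it follows that $\cA_H$ has rank at most $2r$ if and only if $\nu(H)\le r$.

For a vertex $v$, let $\pi_v$ erase both row $v$ and column $v$. These maps commute and preserve $\cA_G$. If $v\notin I$, the Pfaffian does not involve the entries erased by $\pi_v$. If $v\in I$, it is linear in them, because each perfect matching of $I$ has exactly one edge at $v$. So Lemma~\ref{lem:line} holds for alternating matrices, with $\pi_v$ for $\pi_\ell$ and $2r$ for $r$.

The proof of Theorem~\ref{thm:main} now gives a space $\cS$ of the largest dimension that is closed under every $\pi_v$. Erasing all vertices except $i$ and $j$ sends $A\in\cS$ to $A(i,j)(\E_{i,j}-\E_{j,i})$. Hence $\cS=\cA_H$ for some $H\subseteq G$.
\end{proof}

\begin{thebibliography}{LQWWZ22}

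\bibitem[Alo83]{Alo83} N.~Alon. On the density of sets of vectors. \emph{Discrete Math.} 46 (1983), 199--202.

\bibitem[Alo99]{Alo99} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin.\ Probab.\ Comput.} 8 (1999), 7--29.

\bibitem[BC93]{BC93} R.~A.~Brualdi and K.~L.~Chavey. Linear spaces of Toeplitz and nilpotent matrices. \emph{J.\ Combin.\ Theory Ser.\ A} 63 (1993), 65--78.

\bibitem[Die48]{Die48} J.~Dieudonn\'e. Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables. \emph{Arch.\ Math.} 1 (1948), 282--287.

\bibitem[DKK06]{DKK06} J.~Draisma, H.~Kraft and J.~Kuttler. Nilpotent subspaces of maximal dimension in semisimple Lie algebras. \emph{Compos.\ Math.} 142 (2006), 464--476.

\bibitem[dSP12]{dSP12} C.~de Seguins Pazzis. On Gerstenhaber's theorem for spaces of nilpotent matrices over a skew field. arXiv:1210.4951, 2012.

\bibitem[dSP15]{dSP15} C.~de Seguins Pazzis. The Flanders theorem over division rings. arXiv:1504.01986, 2015.

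\bibitem[Edm67]{Edm67} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J.\ Res.\ Nat.\ Bur.\ Standards Sect.\ B} 71B (1967), 241--245.

\bibitem[Fla62]{Fla62} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J.\ London Math.\ Soc.} 37 (1962), 10--16.

\bibitem[Fra83]{Fra83} P.~Frankl. On the trace of finite sets. \emph{J.\ Combin.\ Theory Ser.\ A} 34 (1983), 41--45.

\bibitem[Ger58]{Ger58} M.~Gerstenhaber. On nilalgebras and linear varieties of nilpotent matrices, I. \emph{Amer.\ J.\ Math.} 80 (1958), 614--622.

\bibitem[GMS22]{GMS22} A.~Guterman, R.~Meshulam and I.~Spiridonov. Maximal generalized rank in graphical matrix spaces. arXiv:2212.11193, 2022.

\bibitem[LQWWZ22]{LQWWZ22} Y.~Li, Y.~Qiao, A.~Wigderson, Y.~Wigderson and C.~Zhang. Connections between graphs and matrix spaces. arXiv:2206.04815, 2022.

\bibitem[Mes85]{Mes85} R.~Meshulam. On the maximal rank in a subspace of matrices. \emph{Quart.\ J.\ Math.\ Oxford} 36 (1985), 225--229.

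\bibitem[Mes17]{Mes17} R.~Meshulam. Maximal rank in matrix spaces via graph matchings. \emph{Linear Algebra Appl.} 529 (2017), 1--11.

\bibitem[Wig26]{Wig26} Y.~Wigderson. Duality for matrix space questions. arXiv:2609.29177, 2026.

\end{thebibliography}

\appendix

\section{On the inherited correspondences for directed graphs}\label{app}

Here $G$ is a directed graph on $[n]$, with loops allowed, and $\cS_G$ is spanned by the $\E_{i,j}$ over its arcs. A loop counts as a cycle. The field is arbitrary.

The first statement generalizes Gerstenhaber's theorem \cite{Ger58}. Its proof in \cite{LQWWZ22} is an induction resting on a lemma of \cite{dSP12}. We adapt instead the weighting argument of \cite{Mes17}. An earlier combinatorial approach to nilpotent spaces is in \cite{BC93}.

\begin{theorem}[{\cite[Theorem 1.9]{LQWWZ22}}]
The largest dimension of a subspace of $\cS_G$ consisting of nilpotent matrices equals the largest number of arcs in an acyclic subgraph of $G$.
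\end{theorem}
\begin{proof}
If $H$ is acyclic, then $\cS_H$ is strictly upper triangular after relabelling the vertices.

Conversely, let $\cS\le\cS_G$ consist of nilpotent matrices. Give position $(i,j)$ the weight $w(i,j)=2^j-2^i$. The off-diagonal positions have distinct non-zero weights. Order the positions by increasing weight, breaking ties arbitrarily. Gaussian elimination gives a subgraph $H\subseteq G$ and a basis $(A_e)_{e\in E(H)}$ of $\cS$ in which the first non-zero entry of $A_e$ is a $1$ at $e$. We show that $H$ is acyclic. If $e$ were a loop, $A_e$ would be upper triangular with a $1$ on its diagonal, and so not nilpotent.

Suppose that $e_1,\dots,e_k$ is a cycle of $H$, with $k\ge2$. Let $p(x_1,\dots,x_k)$ be the sum of the principal minors of order $k$ of $\sum_s x_sA_{e_s}$. Up to sign, this is a coefficient of the characteristic polynomial, so $p$ vanishes on $\F^k$. Since $p$ is homogeneous of degree $k$, its coefficient of $x_1\cdots x_k$ is
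\[
\sum_{x\in\{0,1\}^k}(-1)^{\#\{s\,:\,x_s=0\}}\,p(x)=0 .
\]
This coefficient is also a signed sum of products $\prod_s A_{e_s}(f_s)$, one for each sequence of positions $f_1,\dots,f_k$ forming a permutation of a $k$-subset of $[n]$. For every such sequence, $\sum_s w(f_s)=0=\sum_s w(e_s)$. A non-zero product requires $w(f_s)\ge w(e_s)$ for all $s$, and hence $f_s=e_s$ for all $s$. So the coefficient is $\pm1$, a contradiction.
\end{proof}

For the second statement, let $n\ge2$ and let matrices act on row vectors. A matrix space is \emph{reducible} if its matrices have a common invariant subspace other than $0$ and $\F^n$. The proof condenses the one in \cite{LQWWZ22}.

\begin{theorem}[{\cite[Theorem 1.13]{LQWWZ22}}]
The largest dimension of a reducible subspace of $\cS_G$ equals the largest number of arcs in a subgraph of $G$ that is not strongly connected.
\end{theorem}
\begin{proof}
If no arc of $H$ leaves a non-empty proper set $I\subset[n]$, then the standard basis vectors indexed by $I$ span an invariant subspace of $\cS_H$.

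Conversely, let $U\ne0,\F^n$ be invariant under $\cS\le\cS_G$. Choose $I$ so that the standard basis vectors indexed by $[n]\setminus I$ span a complement $V$ of $U$. Let $C$ be the subgraph formed by the arcs of $G$ that leave $I$. A matrix $B\in\cS\cap\cS_C$ kills $V$ and maps $U$ into $U\cap V=0$, so $B=0$. Thus $\dim\cS\le|E(G)|-|E(C)|$. Since $I$ is non-empty and proper, deleting the arcs of $C$ leaves a graph that is not strongly connected.
\end{proof}

\end{document}
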